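\documentclass{article}
\usepackage[intlimits]{amsmath}
\usepackage{amssymb}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\av}{\mathbb{E}}
\newcommand{\mx}[1]{[\![#1]\!]}
\newcommand{\dd}{\mathrm{d}}
\begin{document}
\title{Exact scaling law for the impurity heat capacity of a dilute longitudinal s-d system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

PACS: 75.10.Nr, 75.20.Hr, 75.30.Hx

\begin{abstract}
The impurity entropy and heat capacity of an electron gas, coupled to randomly positioned spins by the longitudinal s-d interaction, are derived in the limit of small impurity density $\rho$. The spin and the coupling strength are arbitrary. The entropy per impurity converges to a universal function $\Psi(T/T_0)$, where $T_0\propto\rho$ is fixed by two backscattering amplitudes of a single impurity. $\Psi$ is the entropy of a parameter-free Ising spin glass. It rises from $0$ to $\ln2$ and behaves as $\ln 2-4T_0/3T$ for $T\gg T_0$. The nonlinear concentration dependence of the heat capacity is thus obtained with no mean-field approximation, fitted constant or assumed pair interaction. The proof controls multiple scattering to all orders, uniformly in the spin configuration.
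\end{abstract}

\section{Introduction}
The best understood theories of dilute magnetic alloys (DMA) treat one impurity in an electron gas~\cite{kondo,wilson,andrei}. The impurity heat capacity $\Delta C$ which they predict is proportional to the concentration $c$.

Ma\'ckowiak~\cite{m1,m2,m3} obtained a nonlinear dependence on $c$ from a mean-field treatment of many impurities with a longitudinal s-d coupling. In Ref.~\cite{m2} five constants are fitted for each concentration. The equivalence of the mean-field and s-d Hamiltonians holds there at order $c^0$, where both describe the free gas. It therefore leaves $\Delta C$ of the s-d system undetermined.

An older approach replaces the electrons by the RKKY pair interaction~\cite{rkky}. Its $r^{-3}$ decay led Blandin, and Souletie and Tournier~\cite{souletie}, to the scaling law $\Delta C/c=\Phi(T/c)$. Larkin and Khmel'nitskii~\cite{larkin} obtained $\Delta C\propto c^2/T$ from a virial expansion, and replica theories of the pair model followed~\cite{nvd}. Beyond the Born approximation, the interaction of two impurities was expressed through phase shifts by Caroli~\cite{caroli}. Approximate pair additivity has been observed for three and four scatterers~\cite{bulgac,nishida}.

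At nonzero impurity density, pair additivity is an assumption of this approach. It is not evident, for two reasons. When $T\propto c$, the thermal length of the electrons is comparable with their mean free path, so multiple scattering has no obvious small parameter. Also, the spins adapt to the impurity positions, so averages taken at fixed spins~\cite{degennes,zyuzin} do not suffice. No proof of the scaling law from an electronic Hamiltonian appears to have been given.

Such a proof is given here for the Hamiltonian of Ref.~\cite{m2},
\begin{equation}
H=\sum_i\Big(-\Delta_i+\sum_{\alpha\in Y}U(x_i-\alpha)S_{z\alpha}\sigma_{zi}\Big),\label{H}
\end{equation}
in three dimensions, with $\hbar^2/2m=k_{\rm B}=1$. The function $U$ includes the coupling constant. It is real, bounded, radial and supported in the unit ball, and it need not be small. The spin $S\ge1/2$ is arbitrary. Let $\Pi$ be a Poisson process of density $\rho$ in a cube $\Lambda$ of side $L$, and put $N=\rho L^3$. Overlap of impurities is excluded by a hard core: $Y$ consists of the points of $\Pi$ which have no other point within distance $4$.

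The values $s_\alpha$ of $S_{z\alpha}$ are conserved. An electron of spin $\sigma=\pm1$ moves with $h_Y=h_0+V_Y$, where $h_0=-\Delta$ on $\mathbb R^3$ and $V_Y=\sigma\sum_\alpha s_\alpha U(\cdot-\alpha)$. With $F(E)=-T\ln(1+e^{-(E-\mu)/T})$, the excess grand potential per volume is
\begin{equation}
\begin{split}
\Delta\Omega(T)&=-\lim_{L\to\infty}\frac{T}{L^{3}}\,\av\ln\sum_s e^{-W_Y(s,T)/T},\\
W_Y(s,T)&=\sum_\sigma\tr\,[F(h_Y)-F(h_0)],
\end{split}\label{Om}
\end{equation}
where $\av$ averages over positions. At fixed $T$, $F$ is analytic in a strip and $V_Y$ is uniformly bounded. By the Combes--Thomas estimate~\cite{ct}, the diagonal of $F(h_Y)$ depends exponentially weakly on distant potentials and walls. Hence $W_Y$ is additive over cubes up to surface terms, and the limit exists. Adding the free-gas term $\Omega_0$ gives the usual grand potential density $\Omega$, which is concave in $(T,\mu)$. The impurity entropy is $\Delta\mathcal S=-\partial_T\Delta\Omega$, and $\Delta C\,\dd T=T\,\dd\Delta\mathcal S$.

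Let $k=\sqrt\mu>0$, and let $f_m=k^{-1}\sum_l(-1)^l(2l+1)e^{i\delta_l}\sin\delta_l$ be the backscattering amplitude of the potential $mU$, whose phase shifts at $k$ are $\delta_l$. Write $f_\pm=f_{\pm S}$, assume $f_+\ne f_-$, and put
\begin{equation}
T_0=\frac{\rho k}{2\pi}\,|f_+-f_-|^2 .\label{T0}
\end{equation}
The limiting system consists of Ising spins $\varsigma_\alpha=\pm1$ on a Poisson process of unit density, with
\begin{equation}
H_*=\sum_{\alpha<\beta}\big(J_{\alpha\beta}\varsigma_\alpha\varsigma_\beta+|J_{\alpha\beta}|\mathbf 1_{r_{\alpha\beta}\le1}\big),\qquad
J_{\alpha\beta}=\frac{\cos\theta_{\alpha\beta}}{r_{\alpha\beta}^3}.\label{Hstar}
\end{equation}
Here $r_{\alpha\beta}=|\alpha-\beta|$, and the $\theta_{\alpha\beta}$ are independent uniform angles. The second term is a constant which keeps the mean energy finite. Let $\phi(\tau)$ be the quenched free energy per volume at temperature $\tau$, and let $\Psi=-\phi'$.

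\emph{The main result is that $\phi$ exists and that, for all $\tau,\tau'>0$,}
\begin{equation}
\lim_{\rho\to0}\frac{\Delta\Omega(\tau T_0)-\Delta\Omega(\tau'T_0)}{\rho T_0}=\phi(\tau)-\phi(\tau').\label{main}
\end{equation}
\emph{If $\phi$ is differentiable at $\tau$ and $\tau'$, which excludes at most countably many values, then}
\begin{equation}
\frac{\Delta\mathcal S(\tau T_0)}{\rho}\to\Psi(\tau),\qquad
\frac1{\rho T_0}\int_{\tau T_0}^{\tau'T_0}\Delta C\,\dd T\to\int_\tau^{\tau'}u\,\dd\Psi(u).\label{heat}
\end{equation}
\emph{The same limits hold for the excess free energy, entropy and heat capacity at fixed electron density $k^3/3\pi^2$. The function $\Psi$ is nondecreasing, and}
\begin{equation}
\begin{aligned}
&0\le\Psi(\tau)\le{\rm const}\cdot\tau^{1/2},\\
&\Psi(\tau)=\ln2-\frac4{3\tau}+O\big(\tau^{-3/2}\sqrt{\ln\tau}\big)\quad(\tau\to\infty).
\end{aligned}\label{asy}
\end{equation}

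Section~\ref{s2} expresses $W_Y$ through a determinant and gives bounds on its phase. In Section~\ref{s3} these bounds reduce $W_Y$ to a pair interaction, and Eqs.~\eqref{main}--\eqref{asy} are derived. The two probabilistic estimates needed are proved in the Appendices.

\section{Multiple-scattering phase of an electron gas with random impurities}\label{s2}
Constants implied by $\lesssim$ and $O(\cdot)$ are independent of $\rho$, $L$ and $s$. They are uniform for $\mu$ and $\tau$ in compact subsets of $(0,\infty)$. The Schatten norms are denoted by $\|\cdot\|_q$. Dependence on the spins is controlled by the seminorm
\[
\mx{X}=\limsup_{L\to\infty}N^{-1}\,\av\max_{s,\sigma}|X| ,
\]
where $L$ runs through multiples of $\rho^{-3/4}$. The maximum is taken \emph{before} the average over positions.

Let $z=E+i\omega$ with $\omega>0$, and put $\kappa=\sqrt z$, $\gamma=\im\kappa>0$ and $G^Y=(h_Y-z)^{-1}$. The free resolvent $G^0$ has kernel $e^{i\kappa r}/4\pi r$. In the cone $\mathcal K=\{|E-\mu|\le\omega/2\}$ one has $\gamma\asymp\min(\omega,\sqrt\omega)$ and $\re\kappa\gtrsim1$. Let $1_Z$ denote restriction to the unit balls around the points of $Z$, and let $v$ be the potential on these balls. The blocks $G_{\alpha\beta}=1_\alpha G^01_\beta$ satisfy
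\begin{equation}
\|G_{\alpha\beta}\|_2\lesssim e^{-\gamma r}{}^{/2}/r,\qquad r=r_{\alpha\beta}\ge4.\label{G}
\end{equation}

A set $\Gamma$ of one or two impurities has the $t$-matrix $t_\Gamma=(1+v1_\Gamma G^01_\Gamma)^{-1}v$. The inverse in this formula is bounded uniformly in $z\in\mathcal K$, in real $s_\alpha\in[-S,S]$ and in the separation. Indeed, it exists for $\omega>0$. It exists at $z=\mu+i0$, because a null vector would give an outgoing solution, which vanishes by Rellich's lemma and unique continuation~\cite{ck}. Large $\omega$ and large separations are perturbative, and compactness covers the rest.

The logarithm of a determinant will be defined as follows. Let $M_0,M_1$ be compact operators with $\im\langle\psi,M_i\psi\rangle>0$ for $\psi\neq0$, and let $M_1-M_0$ be of trace class. Put
\begin{equation}
A=(1+vM_0)^{-1}v\,(M_1-M_0).\label{A}
\end{equation}
For $0\le u\le1$ and $M_u=M_0+u(M_1-M_0)$, the operator $1+vM_u=(1+vM_0)(1+uA)$ is injective. For if $\psi=-vM_u\psi$, then $\langle\psi,M_u\psi\rangle$ is real, so $\psi=0$. Thus no eigenvalue $\lambda_j$ of $A$ lies in $(-\infty,-1]$, and
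\[
\mathcal L(A):=\int_0^1\tr A(1+uA)^{-1}\dd u=\sum_j\ln(1+\lambda_j)
\]
with the \emph{principal} logarithm in every term.

Each term has imaginary part less than $\pi$ in modulus. Consequently, however large $\|A\|$ may be,
\begin{subequations}
\begin{align}
\big|\im\big(\mathcal L(A)-\tr A+\tfrac12\tr A^2\big)\big|&\lesssim\|A\|_3^3,\label{L1}\\
|\im\mathcal L(A)|&\lesssim|\tr A|+\|A_1\|_1+\|A_2\|_2^2\quad(A=A_1+A_2),\label{L2}\\
|\im\mathcal L(A)|&\le C_q\|A\|_q^q\quad(0<q\le1).\label{L3}
\end{align}
\end{subequations}
To see this, bound the contribution of $\lambda_j$ by a multiple of $g(|\lambda_j|)$, with $g(x)=x^3$, $x^2/(1+x)$ and $x^q$ respectively. Then use Lidskii's theorem and Weyl's inequality $\sum g(|\lambda_j|)\le\sum g(\nu_j)$~\cite{simon}. Here $\nu_j$ are the singular values, and the inequality holds when $g(e^x)$ is convex and increasing. For \eqref{L2} one also uses $\nu_{2j-1}(A)\le\nu_j(A_1)+\nu_j(A_2)$ and $g(x+y)\le2x+4y^2$.

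For a finite set $Y$ obeying the hard core, define $X_Y(z)=\mathcal L(A)$ with $M_0=\bigoplus G_{\alpha\alpha}$ and $M_1=1_YG^01_Y$. This is the multiple-scattering determinant familiar from Refs.~\cite{lloyd,bulgac,kk}. Differentiation and the resolvent identity give
\begin{equation}
X_Y'=-\tr(G^Y-G^0)+\sum_{\alpha\in Y}\tr(G^{\{\alpha\}}-G^0).\label{Xp}
\end{equation}
If $Y$ is partitioned into sets $\Gamma$ of one or two points, and $Z$ is a set of further impurities, then
\begin{align}
X_Y-\sum_\Gamma X_\Gamma&=\mathcal L(t\mathbf G),&t&=\textstyle\bigoplus_\Gamma t_\Gamma,\label{I1}\\
X_{Y\cup Z}-X_Y&=\mathcal L\big(t(\mathbf G_Z+\Sigma)\big),&t&=\textstyle\bigoplus_{\alpha\in Z}t_\alpha .\label{I2}
\end{align}
The matrix $\mathbf G$ contains the blocks $G_{\alpha\beta}$ which join different sets $\Gamma$. The matrix $\mathbf G_Z$ contains those which join different points of $Z$, and $\Sigma=1_Z(G^Y-G^0)1_Z$. Both arguments of $\mathcal L$ have the form \eqref{A}. In each identity the two sides have the same $z$-derivative and vanish as $z\to i\infty$, which proves it.

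With $\omega_n=(2n+1)\pi T$ and $z_n=\mu+i\omega_n$, Eqs.~\eqref{Xp} and \eqref{I1} yield
\begin{equation}
W_Y-\sum_\Gamma W_\Gamma=-2T\sum_\sigma\sum_{n\ge0}\re\mathcal L(t\mathbf G)(z_n).\label{mats}
\end{equation}
For each $\sigma$ the left side equals $(2\pi i)^{-1}\oint F\,\partial_z\mathcal L\,\dd z$, taken around the spectrum. One integrates by parts and moves the contour across the poles of the Fermi function $F'$, whose residues are $-T$. Nothing remains at infinity, since $\mathcal L$ decays exponentially in $\gamma$ and $F'$ decays exponentially in $E$.

One impurity changes the phase little. For every $q\in(0,1]$,
\begin{equation}
|\im(X_{Y\cup\{\alpha\}}-X_Y)|\le C_q\,\omega^{-q}\qquad(z\in\mathcal K,\ \omega\le1).\label{one}
\end{equation}
Indeed, $(G^Y-G^0)\psi$ has norm at most $2\|\psi\|/\omega$ and solves the free Helmholtz equation within distance $3$ of $\alpha$. Interior elliptic estimates bound all its Sobolev norms on the unit ball. Hence $\nu_j(\Sigma)\le C_p\,\omega^{-1}j^{-p}$ for every $p$, and \eqref{I2}, \eqref{L3} apply.

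The lowest frequencies $\omega_n$ are of order $\rho$, as is the scattering rate. For these the following estimate is proved in Appendix~\ref{a}. For fixed $0<y_0<y_1$,
\begin{equation}
\mx{\im X_{Y}(z)}\to0\quad(\rho\to0),\qquad\text{uniformly in }z\in\mathcal K,\ \ y_0\rho\le\omega\le y_1\rho.\label{low}
\end{equation}
In \eqref{low} the maximum may also run over all subsets $Y\subset\Pi$ obeying the hard core.

\section{Impurity heat capacity}\label{s3}
Let $T=\tau T_0$. The energy per impurity must be found to accuracy $o(\rho)$.

\subsection{Reduction to a pair interaction}
Put $a=\rho^{-1/3}$ and $d=\rho^{-1/12}$, and link points of $Y$ whose distance is at most $d$. The connected components are \emph{singles}, \emph{dimers} and larger clusters. The mean number of dimers is $O(N\rho^{3/4})$, and that of points in larger clusters is $O(N\rho^{3/2})$.

Switching on one potential $v_\alpha$ changes $W_Y$ by $\sum_\sigma\int_0^1\tr[v_\alpha F'(h+uv_\alpha)]\dd u$. This is $O(1)$, since $0\le F'(E)\le e^{\mu-E}$ for $T\le1$ and the heat kernel is bounded. The larger clusters can therefore be discarded. From now on $Y$ is the union of the singles and dimers $\Gamma$.

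For $A=t\mathbf G$ one has $\tr A=0$. Define the remainder $\mathcal R$ by
\[
\mathcal L(A)=-\tfrac12\tr A^2+\mathcal R .
\]
Fix $\ell\ge1$ and split $\tr A^2=\mathcal D+\mathcal F+\mathcal N$. The part $\mathcal D$ contains the terms involving a dimer. The parts $\mathcal F$ and $\mathcal N$ contain the pairs of singles with $r>\ell a$ and $r\le\ell a$ respectively.

For two singles and $z\in\mathcal K$,
\begin{equation}
\tr(t_\alpha G_{\alpha\beta}t_\beta G_{\beta\alpha})=f_{\sigma s_\alpha}f_{\sigma s_\beta}\frac{e^{2i\kappa r}}{r^2}+O\big(r^{-3}e^{-\gamma r/2}\big).\label{pair}
\end{equation}
For $\omega\le1$ this follows from $|r\hat n+u-u'|=r+\hat n\cdot(u-u')+O(1/r)$. One also uses $\|t_\alpha(z)-t_\alpha(\mu+i0)\|\lesssim\omega$, which holds by analyticity in $\kappa$, and $\omega e^{-\gamma r}\lesssim1/r$. For $\omega\ge1$ both main terms are within the error, by \eqref{G}.

The three parts obey
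\begin{equation}
\begin{gathered}
\mx{\mathcal D}\lesssim\rho^{7/4}\gamma^{-1}e^{-\gamma d},\qquad \mx{\mathcal N}\lesssim\rho\ell a,\\
\mx{\mathcal F}\lesssim\sum_{R=2^j\ell a,\ j\ge0}\rho R\,e^{-\gamma R/2}\big[(\rho R^3)^{-1/4}+R^{-1/2}\big].
\end{gathered}\label{DFN}
\end{equation}
The first two bounds follow by averaging \eqref{G} over triples and pairs of Poisson points. The third follows from \eqref{pair} and Eq.~\eqref{tail} of Appendix~\ref{b}. The error term of \eqref{pair} adds only $O(\rho e^{-\gamma R/2})$ for each $R$.

Since $T\sum_ne^{-\gamma(z_n)R/2}\lesssim1/R$, the contribution of $\mathcal F$ to \eqref{mats} has seminorm $O(\rho(\ell^{-3/4}+\rho^{1/6}))$. That of $\mathcal D$ has seminorm $O(\rho^{7/4}|\ln\rho|)$.

In $\mathcal N$ the frequency sum can be replaced by an integral. The total variation of $e^{2i\kappa r}$ along $z=\mu+i\omega$ is bounded, so
\[
2T\sum_{n\ge0}e^{2i\kappa(z_n)r}=\frac1\pi\int_0^\infty e^{2i\kappa r}\dd\omega+O(T)=\frac{k\,e^{2ikr}}{\pi r}+O(r^{-2}+T).
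\]
Each near pair therefore contributes $w_{\alpha\beta}+O(r^{-4}+Tr^{-2})$ to \eqref{mats}, where
\begin{equation}
w_{\alpha\beta}=\frac k{\pi r^3}\sum_\sigma\re\big[f_{\sigma s_\alpha}f_{\sigma s_\beta}e^{2ikr}\big].\label{w}
\end{equation}
The errors sum to $O(\rho/d+\rho T\ell a)=o(\rho)$ per impurity.

It remains to bound $\mathcal R$. For $z\in\mathcal K$ and $\omega\ge\rho$, Eq.~\eqref{L1} and Eq.~\eqref{cubic} of Appendix~\ref{b} give
\begin{equation}
\mx{\im\mathcal R}\lesssim e^{-\gamma d/2}\big[\rho(\gamma d)^{-1/2}+(\rho/\gamma)^{3/2}\big].\label{Rhigh}
\end{equation}
For $y_0\rho\le\omega\le y_1\rho$ one has instead $\mx{\im\mathcal R}\to0$ uniformly. Indeed, $X_Y$ is covered by \eqref{low}. By \eqref{one} with $q=1/8$, the dimer phases $\im X_\Gamma$ contribute $O(\rho^{5/8})$. Finally, \eqref{DFN} gives $\mx{\tr A^2}\lesssim\ell^{-3/4}+o(1)$ with $\ell$ arbitrary.

The real part is recovered by analyticity. By the Schwarz formula, $\omega|\mathcal R'(\mu+i\omega)|$ is bounded by a constant times the mean of $|\im\mathcal R|$ on the circle of radius $\omega/4$ about $\mu+i\omega$. This circle lies in $\mathcal K$, and $\gamma$ varies on it by a bounded factor. Also $\mathcal R\to0$ at $i\infty$, and at most $\omega/\pi T$ frequencies $\omega_n$ lie below $\omega$. Hence
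\[
2T\sum_{n\ge0}|\mathcal R(z_n)|\le\frac2\pi\int_{\pi T}^\infty\omega\,|\mathcal R'(\mu+i\omega)|\,\dd\omega .
\]
Split the integral at $y\rho$, with $y\ge2$ fixed. The lower part has seminorm $o(\rho)$. The upper part has seminorm $O(\rho(d^{-1}+y^{-1/2}))$ by \eqref{Rhigh}. As $y$ is arbitrary, the contribution of $\mathcal R$ is $o(\rho)$. Altogether,
\begin{equation}
W_Y=\sum_\Gamma W_\Gamma+\sum_{\substack{\text{singles }\alpha<\beta\\ r_{\alpha\beta}\le\ell a}}w_{\alpha\beta}+\mathcal E,\qquad
\limsup_{\rho\to0}\frac{\mx{\mathcal E}}{\rho}\lesssim\ell^{-3/4}.\label{red}
\end{equation}
Dropping $\mathcal E$ changes the free energy by at most $\max_s|\mathcal E|$. No assumption about the equilibrium state of the spins is needed.

\subsection{The scaling limit}
Only the difference between the temperatures $T=\tau T_0$ and $T'=\tau'T_0$ enters \eqref{main}. Terms independent of temperature can thus be omitted.

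Without $\mathcal E$, each dimer is isolated, and its free energy is $\min_sW_\Gamma+O(T)$. The two Fermi functions differ by $O(T^2|E-\mu-iT|^{-2})$. Switching on the potential as above gives
\[
|W_\Gamma(T)-W_\Gamma(T')|\lesssim T^2\sup\|G^\Gamma(\mu+iT)1_\Gamma\|_2^2\lesssim T ,
\]
with the supremum over intermediate couplings. The last step uses $G^\Gamma1_\Gamma=G^01_\Gamma(1+v1_\Gamma G^01_\Gamma)^{-1}$ and $\|G^01_\Gamma\|_2^2\lesssim1/\gamma$. Dimers therefore contribute $O(\rho^{7/4})$ per impurity to the difference.

Let $\epsilon_T(m)$ be the value of $W_\Gamma$ for a single with spin value $m$. It is even in $m$. By Krein's formula it equals $\int\xi(E)F'(E)\dd E$, where the spectral shift function $\xi$ is continuous for $E>0$~\cite{yafaev}. The difference of the two Fermi functions is odd about $\mu$ and has width $O(T)$. Hence $\epsilon_T(m)-\epsilon_{T'}(m)=o(\rho)$.

Only the values $m=\pm S$ are populated. With $P$ the spectral measure of $h_0+\sigma mU$,
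\[
\epsilon_T''(m)=\sum_\sigma\iint\frac{F'(E)-F'(E')}{E-E'}\tr\,[U\,\dd P(E)\,U\,\dd P(E')]\le0 .
\]
Choose continuous functions $\chi_1,\chi_2$ with values in $[0,1]$, compactly supported below and above $\mu$, such that $\chi_1(h_0)U\chi_2(h_0)\ne0$. This is possible because $\hat U$ is analytic and nonzero. By norm continuity in $m$, this part of the integral is bounded away from zero for small $m$ and $T$. Evenness and concavity then give $\epsilon_T(m)-\epsilon_T(S)\ge\Delta_0>0$ for $|m|\le S-1$, with $\Delta_0$ independent of small $T$.

The singles are more than $d$ apart, so changing one spin changes the pair sum in \eqref{red} by $O(d^{-3}\ln(\ell a))=o(1)$. Restricting all singles to $s_\alpha=S\varsigma_\alpha$ thus changes the partition function by a factor of at most $1+2Se^{-\Delta_0/2T}$ per impurity. This is negligible.

On the doublet, Eq.~\eqref{w} becomes
\[
w_{\alpha\beta}=\frac{k}{2\pi r^3}\re\big[(f_++f_-)^2e^{2ikr}\big]+\frac{T_0}{\rho}\,\frac{\cos(2kr+\vartheta)}{r^3}\,\varsigma_\alpha\varsigma_\beta ,
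\]
where $\vartheta=2\arg(f_+-f_-)$. The first term cancels in \eqref{main}. Now measure lengths in units of $a$ and energies in units of $T_0$. What remains is the model \eqref{Hstar} on the singles, up to a constant, with range $\ell$ and phases $\theta_{\alpha\beta}=2ka\,r_{\alpha\beta}+\vartheta$.

Both this model and $H_*$ will be compared with a bounded model. Fix $0<\varepsilon<1/2$, and let $\Pi_\varepsilon$ be the set of points of $\Pi$ with no other point within $\varepsilon$. For small $\rho$ these are all singles. Call a bond \emph{tight} if its ends are mutual nearest neighbours in $\Pi$ and its length is at most $\varepsilon$. Any other bond of length $r$ with an end outside $\Pi_\varepsilon$ has a third point within $\min(r,\varepsilon)$ of one of its ends. The mean of $\sum|J_{\alpha\beta}|$ per volume over these other bonds is thus of order at most
\begin{equation}
\int_0^\ell\min(r,\varepsilon)^3\,\frac{\dd r}r\lesssim\varepsilon^3\ln(\ell/\varepsilon).\label{eps}
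\end{equation}
After they are deleted, each tight bond is isolated and has free energy $-|J|+O(\tau)$. The points outside $\Pi_\varepsilon$ have density $O(\varepsilon^3)$. So, up to the error \eqref{eps} and a term independent of $\tau$, either range-$\ell$ model can be restricted to $\Pi_\varepsilon$.

The restricted model has bounded couplings, bounded degree and finite range of dependence. Its free energy per volume has a limit. A cube of side $L_0$ approximates this limit with error $C_{\ell,\varepsilon}/L_0$, for either choice of phases.

In such a cube the phases $2ka\,r_{\alpha\beta}+\vartheta$ become uniform and independent, of each other and of the positions, as $a\to\infty$. To prove this, fix the number of points and integers $m_{\alpha\beta}$, not all zero. The function $\sum m_{\alpha\beta}r_{\alpha\beta}$ is real analytic on the connected set of distinct positions. It is not constant, because it has a conical singularity where a pair with $m_{\alpha\beta}\ne0$ meets. Its gradient therefore vanishes only on a null set, and its distribution is absolutely continuous. By the Riemann--Lebesgue lemma, every nonzero Fourier mode in the phases averages to zero against any bounded function of the positions. The free energy is continuous in the phases, so the two restricted models have the same limit as $\rho\to0$.

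It remains to remove the cutoff $\ell$ from $H_*$. The signs of its couplings are independent and symmetric; for this setting see also Ref.~\cite{ks}. Adding a bond $J$ and averaging over its sign changes $\ln Z$, with the constant in \eqref{Hstar} omitted, by
\begin{equation}
\ln\cosh\frac J\tau+\frac12\ln\Big(1-\langle\varsigma_\alpha\varsigma_\beta\rangle^2\tanh^2\frac J\tau\Big)\in\Big[0,\ \ln\cosh\frac J\tau\Big].\label{sign}
\end{equation}
Bonds longer than $\ell$ thus contribute $O(\ell^{-3})$ per volume. Together with \eqref{eps}, this proves that $\phi$ exists. Letting $\rho\to0$, then $\varepsilon\to0$, then $\ell\to\infty$ proves \eqref{main}.

For the free gas, $\Omega_0(T)=\Omega_0(0)-kT^2/12+O(T^4)$, and this expansion may be differentiated. After a constant is subtracted, the concave functions $\Omega(\tau T_0)/\rho T_0$ therefore converge to $\phi(\tau)$ plus a smooth free-gas term. Derivatives of concave functions converge wherever the limit is differentiable. This gives the first limit in \eqref{heat}, and integration by parts gives the second.

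At fixed electron density $n_{\rm e}=k^3/3\pi^2$, the free energy density is $\max_\mu(\Omega+\mu n_{\rm e})$. Since $\Delta\Omega=O(\rho)$, the maximizing $\mu$ tends to $k^2$ at both temperatures. The difference of the two maxima lies between the values of $\Omega(T)-\Omega(T')$ at the two maximizers. All estimates above are locally uniform in $\mu$, so \eqref{main} and \eqref{heat} carry over.

\subsection{High and low temperatures}
Bonds between mutual nearest neighbours are disjoint, so each contributes exactly $\ln\cosh(J/\tau)$ to $\ln Z$. Add the other bonds one at a time, using \eqref{sign}. A bond with $r^3=u$ is of this other kind with probability $O(\min(1,u))$. Assigning $\ln\cosh(J/\tau)$ to every bond therefore causes an error in $\phi$ of order at most
\[
\tau\int_0^\infty\min(1,u)\ln\cosh\frac1{\tau u}\,\dd u\lesssim\frac{\ln\tau}\tau\qquad(\tau\ge2).
\]
With $b=|\cos\theta|$ and an overbar for the average over $\theta$,
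\begin{align*}
\phi(\tau)&=-\tau\ln2-\frac{2\pi}3\,\overline{\int_0^\infty\Big[\tau\ln\cosh\frac b{\tau u}-\frac bu\mathbf 1_{u\le1}\Big]\dd u}+O\Big(\frac{\ln\tau}\tau\Big)\\
&=-\tau\ln2+\frac43\ln\tau+{\rm const}+O\Big(\frac{\ln\tau}\tau\Big).
\end{align*}
The second line follows from the substitution $y=b/\tau u$ and $\bar b=2/\pi$. By concavity, $\phi'$ lies between the two difference quotients with step $\sqrt{\tau\ln\tau}$. This gives the second line of \eqref{asy}.

For low temperatures, join each point $\alpha$ except the leftmost to the nearest point $\beta$ with a smaller first coordinate, at distance $r_\alpha$. These bonds form a tree. The entropy is therefore at most $\ln2$ plus the sum of the entropies of the variables $\varsigma_\alpha\varsigma_\beta$.

Each such variable has weight $\exp[-(J_{\alpha\beta}+\tilde J)\varsigma_\alpha\varsigma_\beta/\tau]$, where $\tilde J$ does not depend on $\theta_{\alpha\beta}$. Its entropy is $O(e^{-|J_{\alpha\beta}+\tilde J|/\tau})$. The probability that $\cos\theta$ lies in a given interval of length $x$ is $O(\sqrt x)$, so the mean entropy is $O((\tau r_\alpha^3)^{1/2})$. For a point at distance $x_1$ from the left face, the probability of $r_\alpha>R$ is at most $\exp[-{\rm const}\cdot\min(x_1,R)R^2]$. Thus $\av\sum r_\alpha^{3/2}\lesssim L^3$, which gives the first line of \eqref{asy}.

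\section{Concluding remarks}
The scaling law for the impurity heat capacity has been derived from the Hamiltonian \eqref{H}. The function $\Psi$ is the same for all $U$, $S$ and electron densities, which enter only through $T_0$. If only s-wave scattering is retained, and $c=\rho/n_{\rm e}$, then
\[
T_0=\frac{c\,\mu}{6\pi^3}\sin^2(\delta_0^+-\delta_0^-),
\]
where $\delta_0^\pm$ are the phase shifts of $\pm SU$. The second line of \eqref{asy} is the integrated form of $\Delta C\simeq\frac43\rho T_0/T$. It establishes the Larkin--Khmel'nitskii law in the scaling limit of this model, with its coefficient at any coupling strength.

By \eqref{asy}, the whole entropy $\ln2$ of the ground doublet is released at temperatures proportional to $c$. A peak whose position stays fixed as $c\to0$ cannot be attributed to this doublet. The Kondo effect requires spin-flip terms, which \eqref{H} lacks, and so no comparison with the data fitted in Ref.~\cite{m2} is made.

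The heat capacity has been shown to converge after integration over temperature intervals. Its pointwise convergence, and the existence of a spin-glass transition in $H_*$, are not settled here.

\appendix
\section{}\label{a}
This Appendix proves \eqref{low}. The impurities are added slab by slab, so that each slab receives only waves reflected from a half-space.

Put $D=\rho^{-3/4}$ and $D_0=\rho^{-1/2}$, and cut $\Lambda$ into slabs $jD\le x_1<(j+1)D$. The points with $jD\le x_1<jD+D_0$ have mean number $N\rho^{1/4}$. By \eqref{one} with $q=1/8$, removing them costs $O(\rho^{1/8})$ in the seminorm. Call the other points \emph{active}, and let $Z_j$ be the active points of $Y$ in slab $j$. Since $\tr t\mathbf G_{Z_j}=0$, Eqs.~\eqref{I2} and \eqref{L2} give, for the active points,
\begin{equation}
|\im X|\lesssim\sum_j\big(\|\Sigma_j\|_1+\|\mathbf G_{Z_j}\|_2^2\big).\label{slab}
\end{equation}
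Here $\Sigma_j=1_{Z_j}(G-G^0)1_{Z_j}$, and $G$ includes only the earlier slabs. By \eqref{G}, the second sum has seminorm $O(\rho D|\ln\rho|)=o(1)$.

\paragraph{Reflected waves.}
Shift $x_1$ so that the earlier potential $V$ is supported in $x_1\le0$ and the balls of $Z_j$ lie in $D_0-2\le x_1\le D$. For $p\in\mathbb R^2$ let $\eta=\sqrt{z-p^2}$, with $\im\eta>0$. The map
\[
\psi\mapsto\frac1{2\pi}\int\sqrt{2\im\eta}\;e^{ip\cdot x_\perp+i\eta x_1}\psi(p)\,\dd p
\]
is an isometry from $L^2(\mathbb R^2)$ onto the square-integrable solutions of the Helmholtz equation in $x_1>0$. The kernel of $G-G^0=-G^0(V-VGV)G^0$ is such a solution in each variable, and $\|G-G^0\|\le2/\omega$. Since $2\im\eta=\omega/\re\eta$, it follows that for $x_1,y_1>0$
\begin{equation}
(G-G^0)(x,y)=(e_x,Qe_y),\qquad e_x(p)=\frac{e^{ip\cdot x_\perp+i\eta x_1}}{2\pi\sqrt{\re\eta}},\qquad\|Q\|\le2.\label{refl}
\end{equation}
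The pairing $(\cdot,\cdot)$ is bilinear. Eq.~\eqref{refl} holds for any bounded real $V$ in the half-space, with or without a hard core.

Fix a small $\delta>0$, and let $\chi(p)$ be the indicator of $E-p^2\ge\delta^2$. On this disc put $\eta_0=\sqrt{E-p^2}$ and $\zeta=(\eta_0,p)$, and define
\[
b_x(p)=\frac{\chi(p)\,e^{i\zeta\cdot x}}{2\pi\sqrt{\eta_0}},\qquad\|b_x\|\lesssim1 .
\]
On the disc, $|\eta-\eta_0|\le\omega/\delta$ and $\omega D\to0$, so $e_x-b_x\to0$ there. The ring $0<E-p^2<\delta^2$ contributes $O(\delta)$ to $\|e_x\|^2$. With $u=p^2-E$, the evanescent region contributes
\[
\frac1{2\pi\omega}\int_0^\infty\im\eta\;e^{-2x_1\im\eta}\dd u\lesssim\frac1{\omega x_1}\int_0^\infty e^{-x_1\sqrt u}\dd u\lesssim\frac1{\omega x_1^3}\lesssim\rho^{1/2}.
\]
Thus $\|e_x-b_x\|\lesssim\sqrt\delta+o(1)$. The operator $\Sigma_j$ is $Q$ sandwiched between two Hilbert--Schmidt operators of squared norm $O(|Z_j|)$. Replacing $e$ by $b$ therefore changes it by $O(|Z_j|(\sqrt\delta+o(1)))$ in trace norm.

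Within each ball, expand $b_{\alpha+u}=e^{i\zeta\cdot u}b_\alpha$ in powers of $u$. The modified $\Sigma_j$ becomes a sum over multi-indices $n,n'$ of rank-one operators in $(u,u')$, tensored with matrices
\[
(M_j)_{\alpha\beta}=(b_\alpha,Q_jb_\beta),\qquad\|Q_j\|\le1 .
\]
The coefficients are $O(E^{(|n|+|n'|)/2}/n!\,n'!)$, and so are summable.

A \emph{labelling} gives each active point of $\Pi$ either a spin value or the value ``absent''. For a fixed labelling, $Q_j$ depends only on the positions in earlier slabs. Extend $M_j$ to all $N_j$ active points of $\Pi$ in slab $j$; this cannot decrease its trace norm. It suffices to prove, uniformly in such families $Q_j$ and with the maximum taken over labellings, that
\begin{equation}
\mx{\textstyle\sum_j\|M_j\|_1}\le C_\delta|\ln\rho|^{-1/2}.\label{scalar}
\end{equation}
Then \eqref{low} follows from \eqref{slab} on letting $\rho\to0$ and afterwards $\delta\to0$.

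\paragraph{Two averages.}
Let $\|Q\|\le1$, and let $\langle\cdot\rangle_x$ denote the mean over the active part of a slab. Plancherel's theorem in $x_\perp$ gives
\begin{equation}
\langle|(b_x,\psi)|^2\rangle_x\le\frac{\|\psi\|^2}{\delta L^2}.\label{av1}
\end{equation}
The second average is
\begin{equation}
\langle|(b_x,Qb_x)|^2\rangle_x\lesssim\frac1{\delta D}+o_L(1),\label{av2}
\end{equation}
where $o_L(1)\to0$ as $L\to\infty$, uniformly in $Q$.

To prove \eqref{av2}, let $P_L$ restrict the variable conjugate to $p$ to the disc of radius $3L$. The vectors $b_{(x_1,0)}$ with $0\le x_1\le D$ form a compact set. Hence $\|(1-P_L)b_x\|\to0$ uniformly over the slab, and $Q$ may be replaced by $Q'=\chi QP_L\chi$. This operator satisfies $\|Q'\|_2^2\le\|P_L\chi\|_2^2\lesssim L^2$, and
\[
(b_x,Q'b_x)=\frac1{4\pi^2}\iint Q'(p,p')\,e^{i(\zeta+\zeta')\cdot x}\frac{\dd p\,\dd p'}{\sqrt{\eta_0\eta_0'}} .
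\]
Now use the convolution argument of Fourier restriction theory~\cite{fefferman}. The measure $\dd p/\eta_0$ is $E^{-1/2}$ times surface measure on a cap of the sphere $|\zeta|^2=E$. Its convolution with itself has density at most $2\pi/|q|$ at the point $q$. Both waves travel away from the half-space, so $|q|\ge\eta_0+\eta_0'\ge2\delta$ on the support. Pairing with an $L^2$ test function and applying the Cauchy--Schwarz and Plancherel theorems gives
\[
\int_{\mathbb R^3}|(b_x,Q'b_x)|^2\dd x\lesssim\delta^{-1}\|Q'\|_2^2\lesssim L^2/\delta .
\]
Division by the volume $(D-D_0)L^2$ proves \eqref{av2}.

\paragraph{Uniformity in the spins.}
Condition on the numbers $N_j$. One may assume $N_j\le2\rho DL^2$ for all $j$. The opposite event has exponentially small probability as $L\to\infty$, and $\|M_j\|_1\lesssim N_j$ always.

Fix a labelling, and reveal the points one at a time, slab by slab. Each is uniform in the active part of its slab and independent of the earlier ones. Put
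\[
B_\alpha=|M_{\alpha\alpha}|^2+\sum_{\beta\text{ earlier in the slab}}\big(|M_{\alpha\beta}|^2+|M_{\beta\alpha}|^2\big).
\]
For large $L$, Eqs.~\eqref{av1} and \eqref{av2} bound the conditional mean of $B_\alpha$ by $O(\delta^{-1}(D^{-1}+\rho D))=O(\rho^{1/4}/\delta)$. Call $\alpha$ \emph{bad} if $B_\alpha>\rho^{1/8}$. This has conditional probability $O(\rho^{1/8}/\delta)$.

Let $N_{\rm a}=\sum N_j$, let $N_{\rm b}$ be the number of bad points, and put $\lambda=\frac18|\ln\rho|$. Successive conditioning gives $\av e^{\lambda N_{\rm b}}\le C_\delta^{N_{\rm a}}$. There are $(2S+2)^{N_{\rm a}}$ labellings, so by Jensen's inequality
\[
\av\max N_{\rm b}\le\lambda^{-1}\ln\big[(2S+2)^{N_{\rm a}}C_\delta^{N_{\rm a}}\big]\le C_\delta'N_{\rm a}/|\ln\rho| .
\]
The block of $M_j$ on the points which are not bad has squared Hilbert--Schmidt norm at most $N_j\rho^{1/8}$. Its trace norm is thus at most $N_j\rho^{1/16}$. Since $\|b_\alpha\|\lesssim1$, the rows and columns of the $N_{{\rm b},j}$ bad points have trace norm $O((N_jN_{{\rm b},j})^{1/2})$. Hence
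\[
\sum_j\|M_j\|_1\lesssim N_{\rm a}\rho^{1/16}+(N_{\rm a}N_{\rm b})^{1/2},
\]
which proves \eqref{scalar}.

\section{}\label{b}
The bounds used in \eqref{DFN} and \eqref{Rhigh} follow from one moment estimate. Let $K(x)$ be a kernel with Hilbert--Schmidt values and $\|K(-x)\|_2=\|K(x)\|_2$. Let $\mathbf K$ have blocks $K(\alpha-\beta)$ for distinct Poisson points in a region of volume $\mathcal V$, and zero diagonal. Put
\[
k_2=\rho\int\|K\|_2^2\,\dd x,\qquad k_4=\rho\int\|K\|_2^4\,\dd x ,
\]
and let $k_\infty$ be $\rho$ times the norm of convolution with $K$. Then
\begin{equation}
\av\|\mathbf K\|_2^2\le\rho\mathcal Vk_2,\qquad\av\|\mathbf K\|_4^4\le\rho\mathcal V\,(k_4+2k_2^2+k_2k_\infty^2).\label{mom}
\end{equation}
The first bound is immediate. In $\tr(\mathbf K\mathbf K^*)^2$ only opposite indices can coincide. Two coincidences give the term $k_4$, and one gives $2k_2^2$. Four distinct points give $\rho^4\|K_{\mathcal V}\|_4^4\le\rho^4\|K_{\mathcal V}\|^2\|K_{\mathcal V}\|_2^2$, where $K_{\mathcal V}$ is the convolution restricted to the region.

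First take $K(x)=G_{x0}\mathbf 1_{|x|>d}$. The matrix $\mathbf G$ of Section~\ref{s3} is a compression of $\mathbf K$. By \eqref{G}, $k_2\lesssim\rho e^{-\gamma d}/\gamma$ and $k_4\lesssim\rho/d$. Without the cutoff, the convolution has norm $O(\|G^0\|)=O(1/\omega)$. The part $|x|\le d$ has norm $O(d^2)$. Thus $k_\infty\lesssim\rho/\gamma+\rho d^2$.

For $\omega\ge\rho$ one has $\rho/\gamma\lesssim1$, and $\rho d^5\le1$. Eq.~\eqref{mom} then gives $\av\|\mathbf G\|_4^4\lesssim N(\rho/d+\rho^2/\gamma^2)$. From $\|\mathbf G\|_3^3\le\|\mathbf G\|_2\|\mathbf G\|_4^2$ and the Cauchy--Schwarz inequality,
\begin{equation}
\av\|\mathbf G\|_3^3\lesssim Ne^{-\gamma d/2}\big[\rho(\gamma d)^{-1/2}+(\rho/\gamma)^{3/2}\big].\label{cubic}
\end{equation}

Next take the scalar kernel $K(x)=e^{2i\kappa|x|}|x|^{-2}\mathbf 1_{R<|x|\le2R}$, with $n_R=\rho R^3\ge1$, and put $g=e^{-2\gamma R}R^{-2}$. Its Fourier transform is
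\[
\hat K(q)=4\pi\int_R^{2R}e^{2i\kappa r}\,\frac{\sin|q|r}{|q|r}\,\dd r=O(e^{-2\gamma R}).
\]
For $|q|\ge\re\kappa$ this is a direct bound. For $|q|\le\re\kappa$, write the quotient as $\frac12\int_{-1}^1e^{i|q|ru}\dd u$ and integrate over $r$ first. Hence $k_2\lesssim n_Rg^2$, $k_4\lesssim n_Rg^4$ and $k_\infty\lesssim n_Rg/R$. In a cube of side $5R$, Eq.~\eqref{mom} gives
\[
\av\|\mathbf K\|_4^4\lesssim(n_Rg)^4\,(n_R^{-1}+R^{-2}).
\]
Tile space by cubes of side $R$, and consider $\sum u_\alpha K(\alpha-\beta)u_\beta$ with $|u_\alpha|\le1$. The terms with $\alpha$ in one tile involve only the concentric cube of side $5R$. Their sum is at most $\|\mathbf K\|_4$ for that cube, times the number of points in it. The whole sum is empty unless $R\le2L$, and in that case $O(L^3/R^3)$ tiles meet $\Lambda$. H\"older's inequality now yields
\begin{equation}
\av\max_{|u_\alpha|\le1}\Big|\sum_{\alpha\ne\beta}u_\alpha K(\alpha-\beta)u_\beta\Big|\lesssim N\rho R\,e^{-2\gamma R}\big[(\rho R^3)^{-1/4}+R^{-1/2}\big].\label{tail}
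\end{equation}
In \eqref{DFN} this is applied with $u_\alpha$ proportional to $f_{\sigma s_\alpha}$ on the singles and zero on all other points.

\end{document}
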